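\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\T}{{\mathcal T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Two linear factors and a surface]
{Defective secant varieties of Segre-Veronese varieties with two linear factors and a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the dimension of every secant variety of $\P^m\times\P^n\times\P^1\times\P^1$ embedded in multi-degree $(1,1,d',d)$ and of $\P^m\times\P^n\times\P^2$ embedded in multi-degree $(1,1,d)$, for all $m$, $n$, $d'$ and $d$. In particular, the numerical range of the four-factor examples of Abo and Brambilla is optimal, and their upper bound for the dimension of these examples is an equality.
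\end{abstract}
\maketitle

\section{Introduction}
Let $X\subset\P^{N-1}$ be a non-degenerate complex projective variety. Its {\it $s^{\mathrm{th}}$ secant variety} $\sigma_s(X)$ is the closure of the union of the linear spaces spanned by $s$ points of $X$. Counting parameters gives
\[
\dim\sigma_s(X)\le\min\{s(\dim X+1),\ N\}-1,
\]
and $\sigma_s(X)$ is called {\it defective} when the inequality is strict.

The defective secant varieties of Veronese varieties were classified by Alexander and Hirschowitz~\cite{AH}. For Segre varieties a list was conjectured in~\cite{AOP}. For Segre-Veronese varieties, Abo and Brambilla~\cite{AB}, extending examples from~\cite{CGG}, constructed a three-factor and a four-factor family of defective cases in multi-degree $(1,\dots,1,d)$. Since then, Laface and Postinghel~\cite{LP} have settled all products of projective lines, and Abo, Brambilla, Galuppi and Oneto~\cite{ABGO} have shown that there is no defect when all degrees are at least three. Other criteria for non-defectivity appear in~\cite{Ba,LMR}. For arbitrary degrees, Taveira Blomenhofer and Casarotti~\cite{TC} confine the possible defects to the values of $s$ within about $\dim X+1$ of $N/(\dim X+1)$. These results leave open whether the four-factor family of~\cite{AB} is complete.

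The purpose of this paper is to answer this question, and more generally to treat the product of two linearly embedded projective spaces with any Segre-Veronese surface.

\begin{theorem}\label{th:main}
Let $(S,L)$ be $(\P^2,\ko(d))$ with $d\ge1$, or $(\P^1\times\P^1,\ko(d',d))$ with $1\le d'\le d$. Put $M=h^0(L)$. For $2\le a\le b$, let $X=S\times\P^{a-1}\times\P^{b-1}$ be embedded in $\P^{Mab-1}$ by $L\boxtimes\ko(1)\boxtimes\ko(1)$. Then $\sigma_s(X)$ is defective exactly in the following cases, and its codimension is as indicated.
\[
\begin{array}{cllc}
 & L & \text{conditions} & \codim\sigma_s(X)\\ \hline
\mathrm{(a)} & \text{any} & (M-1)a\le s<\min\{b,Ma\} & (Ma-s)(b-s)\\
\mathrm{(b)} & \ko(1,d) & s=2da-1,\quad 0<a(2b-s)<b & 2b-s\\
\mathrm{(c)} & \ko(1,1) & a=b,\quad s=2a-1 & 2\\
\mathrm{(d)} & \ko(2) & a=b,\quad s=3a-1 & 1\\
\mathrm{(e)} & \ko(1) & a=b\text{ odd},\quad s=(3a-1)/2 & 1\\
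\mathrm{(f)} & \ko(1) & a=b=4,\quad s=5 & 4
\end{array}
\]
\end{theorem}

All six cases were known to be defective. Case (a) is the unbalanced one, cases (a), (c) and (d) are in~\cite{CGG}, case (e) is due to Strassen~\cite{St}, and for (f) see~\cite{AOP}. The content of the theorem is that there are no others, together with the exact dimensions.

Case (b) is the four-factor family of~\cite{AB}. Indeed, if $a=n+1$ and $b=dn+d+k+1$, its conditions read
\[
s=2d(n+1)-1,\qquad -1\le k<\frac{nd-3n+d-2}{2n+1}.
\]
Thus, for $d\ge2$, the sufficient condition of~\cite{AB} is also necessary outside the unbalanced case, and the codimension is exactly $2k+3$. For $L=\ko(1)$ and $L=\ko(1,1)$ the theorem gives the list predicted in~\cite{AOP} for the formats $3\times a\times b$ and $2\times2\times a\times b$.

The idea of the proof is to regard a hyperplane tangent to $X$ at $s$ generic points as a $b\times a$ matrix of sections of $L$. If $\sigma_s(X)$ is defective, the hyperplane is tangent along a positive-dimensional locus, as in the work of Chiantini and Ciliberto~\cite{CC}. A specialization to a curve of genus one shows that this locus is not contracted to points of $S$. The minors of the matrix then define reducible or non-reduced curves. When $S$ has minimal degree, a theorem of Yuan~\cite{Y} on one-dimensional sheaves bounds the number of such matrices. This leads to one inequality (Theorem~\ref{th:ineq}), which we solve in Section~\ref{sec:class}. The other surfaces are degenerated to scrolls.

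\section{Preliminaries}
Let $L$ be a very ample line bundle on a smooth surface $S$ with canonical divisor $K$, and let $A$ and $B$ be vector spaces of dimensions $2\le a\le b$. We use the following notation:
\begin{itemize}
\item[-] $W=H^0(L)$, $M=\dim W$, $N=Mab$ and $V=W\otimes A^*\otimes B^*$;
\item[-] $X=S\times\P A\times\P B\subset\P V^*$, a variety of dimension $a+b$;
\item[-] $x_i=(y_i,\alpha_i,\beta_i)$, for $1\le i\le s$, are generic points of $X$;
\item[-] $\widehat T_xX$ is the affine cone over the tangent space to $X$ at $x$;
\item[-] $\chi=N-s(a+b)$.
\end{itemize}
An element $h\in V$ is both a linear form on $V^*$ and a map $A\otimes\ko_S\to B^*\otimes L$. The hyperplane section it defines is singular at $(y,\alpha,\beta)$ if and only if $h(y)\alpha=0$, $h(y)^T\beta=0$ and the section $h(\alpha,\beta)$ of $L$ is singular at $y$. We write $\Sing(h)$ for the scheme of such points.

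\begin{theorem}[Terracini's lemma]
The dimension of $\sigma_s(X)$ is one less than that of $\sum_i\widehat T_{x_i}X$.
\end{theorem}

Let $H\subset V$ be the space of forms singular at all the $x_i$, and let $\eta=\dim H=\codim\sigma_s(X)$. A {\it relation} is a tuple of vectors $v_i\in\widehat T_{x_i}X$ with $\sum v_i=0$. If $\kappa$ is the dimension of the space of relations, then
\begin{equation}\label{eq:euler}
\eta-\kappa=\chi-s,
\end{equation}
and $\sigma_s(X)$ is defective if and only if $\eta\ge1$ and $\kappa\ge1$.

\begin{remark}\label{rem:P}
Let $Y=S\times\P A$ and $z_i=(y_i,\alpha_i)$. Let $P=(W^*\otimes A)/\langle z_1,\dots,z_s\rangle$, and let $N_i\subset P$ be the image of $\widehat T_{z_i}Y$. Then $\eta$ is the codimension of $\sum N_i\otimes\beta_i$ in $P\otimes B$. If $s\ge Ma$, then $\eta=0$. Otherwise $\dim P=Ma-s$ and $\dim N_i=\min\{a+1,Ma-s\}$, because the other points are generic. When $s\le b$ the $\beta_i$ are independent, so
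\[
\eta=b(Ma-s)-s\min\{a+1,Ma-s\}.
\]
Hence, for $s\le b$, the defective cases are precisely those in (a), with the stated codimension.
\end{remark}

Suppose $\eta\ge1$. Over a dense open subset $U\subset X^s$ the spaces $H$ form a vector bundle $I$. Let $\Sigma\subset V$ be the closure of its image. It is irreducible and invariant under $GL(A)\times GL(B)$. Permuting the points preserves $I$, so at a generic point $(h,x_1,\dots,x_s)\in I$ the behavior of $h$ at $x_i$ does not depend on $i$. The next lemma is standard (compare~\cite{CC}).

\begin{lemma}\label{lem:contact}
At a generic point of $I$, each $x_i$ is a generic point of a component $\Gamma_i$ of $\Sing(h)$. If $\rho=\codim\Gamma_i$, then $\dim\Sigma=s\rho+\eta$. For every relation, the image of $v_i$ in the Zariski tangent space of $X$ at $x_i$ is tangent to $\Gamma_i$.
\end{lemma}
\begin{proof}
The fiber of $I\to\Sigma$ over $h$ is the scheme $U\cap\Sing(h)^s$, which is smooth by generic smoothness. This gives the first two assertions. It also shows that the tangent space of $\Gamma_i$ at $x_i$ is the kernel of the Hessian $Q_i$ of $h$ at $x_i$. Relations form a vector bundle on $U$, so a given one extends to nearby configurations. Differentiate $\sum v_k=0$ while moving $x_i$ in a direction $\xi$, and apply $h$. As $h$ kills all the tangent spaces, the result is $Q_i(v_i,\xi)=0$.
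\end{proof}

We first work with the following pairs $(S,L)$, which we call {\it model surfaces}.
\begin{itemize}
\item[(I)] $\P^2$ with $\ko(1)$ or $\ko(2)$, and $\P^1\times\P^1$ with $\ko(1,d)$. On the latter, $F$ denotes the class $(0,1)$.
\item[(II)] The Hirzebruch surface with negative section $E$, $E^2=-e$, and fiber $F$, with $L=E+(e+\ell)F$. Here $M=e+2\ell+2$, and we require
\[
\ell\ge1,\qquad 4\le e\le3\ell+3,\qquad M\ge9.
\]
\end{itemize}
In type (I), terms involving $E$ or its multiplicity $\mu$ are to be read as zero. On a model surface, a generic member of $|L|$ is a smooth rational curve, $L^2=M-2$ and $-K\cdot L=M$. Every integral curve $C\ne E$ is nef and has $K\cdot C<0$. Put $\psi(D)=(D^2-K\cdot D)/2$. Then $\psi(D+D')=\psi(D)+\psi(D')+D\cdot D'$, and $\dim|D|=\psi(D)$ for nef $D$.

Let $R$ be a smooth or cuspidal integral curve of arithmetic genus one. Given distinct smooth points $y_1,\dots,y_s\in R$ and $\alpha_i\in\P A$, let $\U_A\subset A^*\otimes\ko_R$ be the bundle of sections whose value at $y_i$ kills $\alpha_i$ for every $i$. Define $\U_B$ likewise.

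\begin{lemma}\label{lem:stable}
If $s>a$ and the $y_i$ are generic, the $\alpha_i$ can be chosen so that $\U_A$ is a direct sum of stable bundles of slope $-s/a$, each with determinant $\ko_R(-\sum_{i\in J}y_i)$ for some non-empty set $J$.
\end{lemma}
\begin{proof}
Splitting $A$ and the points into $\gcd(a,s)$ equal parts, we may assume that $a$ and $s$ are coprime. On $R$ there is a stable vector bundle $\mathcal E$ of any coprime rank $a$ and degree $s$ (see~\cite{At} for smooth $R$ and~\cite{BD,BK} for cuspidal $R$). For each $p\in R$, the space $H^1(\mathcal E\otimes\mathcal I_p)$ is dual to $\Hom(\mathcal E,\mathcal I_p^*)$, which vanishes because $\mathcal I_p^*$ has degree $1<s/a$. So $\mathcal E$ is globally generated, and $a$ generic sections become dependent at $s$ distinct smooth points. Hence $\mathcal E^*$ has the form $\U_A$. Stability is open in the irreducible family of all $\U_A$.
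\end{proof}

\begin{proposition}\label{prop:vertical}
Let $S$ be a model surface, $s>b$ and $\eta\ge1$. Then $\chi>0$, and in every non-zero relation some $v_i$ has non-zero image in the tangent plane of $S$ at $y_i$.
\end{proposition}
\begin{proof}
Choose a generic tangent line to $S$ at each $y_i$. Let $T_i'\subset\widehat T_{x_i}X$ be the hyperplane of vectors whose image in the tangent plane lies on that line. It suffices to show that $\sum T_i'$ has dimension $\min\{N,s(a+b)\}$, and by semicontinuity we may specialize the data.

In type (I), put the points and the lines on a smooth curve $R\in|-K|$. Then $W$ restricts isomorphically onto $H^0(L_R)$, where $L_R=L|_R$ has degree $M$. In type (II), in affine coordinates,
\[
W=\langle x^i,\ zx^k\ |\ 0\le i\le e+\ell,\ 0\le k\le\ell\rangle .
\]
Along the arc $z=x^{e+\ell}+x^M$, its vanishing orders at $x=0$ are $0,1,\dots,M-2,M$. Put the points and lines on this arc at $x=\varepsilon t_i$ and let $\varepsilon\to0$. Then $W$ tends to $\langle1,t,\dots,t^{M-2},t^M\rangle$, which is $H^0(L_R)$ for a line bundle $L_R$ of degree $M$ on a cuspidal curve $R$ of arithmetic genus one.

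In both cases the annihilator of $\sum T_i'$ for the specialized data is the space of sections of $\U_A\otimes\U_B\otimes L_R$, a bundle of degree $\chi$. Choose the data as in Lemma~\ref{lem:stable}. We have
\[
H^0=\Hom(\U_A^*,\U_B\otimes L_R),\qquad (H^1)^*=\Hom(\U_B\otimes L_R,\U_A^*).
\]
If $\chi\ne0$, one of these vanishes by semistability. If $\chi=0$, a non-zero map would give an isomorphism between two stable summands. Their determinants differ for generic $y_i$, so both spaces vanish.
\end{proof}

\begin{lemma}\label{lem:plucker}
Let $D$ be a divisor on a model surface and let $1\le g\le a<s$. Suppose that for generic $(y_i,\alpha_i)$ there is a non-zero $\omega\in H^0(D)\otimes\bigwedge^gA^*$ such that the contraction of $\omega(y_i)$ with $\alpha_i$ vanishes for all $i$. Then:
\begin{itemize}
\item[(i)] $\dim|D|\ge g\lfloor s/a\rfloor$;
\item[(ii)] in type {\rm(I)}, if $D+K$ is not effective, then $-K\cdot D>gs/a$.
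\end{itemize}
The same holds with $B$ and $b$ in place of $A$ and $a$.
\end{lemma}
\begin{proof}
The conditions are linear, so a non-zero $\omega$ exists for every choice of points. For (i), let the $\alpha_i$ run through a basis of $A$, taking each vector at least $\lfloor s/a\rfloor$ times. A non-zero coordinate of $\omega$ then vanishes at $g\lfloor s/a\rfloor$ generic points.

For (ii), put the $y_i$ on a smooth $R\in|-K|$, with $\U_A$ semistable. Since $H^0(D+K)=0$, the form $\omega$ restricts to a non-zero section of the semistable bundle $(\bigwedge^g\U_A)(D)$. Its slope $-K\cdot D-gs/a$ is therefore non-negative. Translating all the $y_i$ on $R$ amounts to replacing $\ko_R(D)$ by a generic line bundle of the same positive degree. A generic twist of a semistable bundle of degree zero has no sections, so the slope is positive.
\end{proof}

The following result is \cite[Theorem~4.1]{Y}.

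\begin{theorem}[Yuan]\label{th:yuan}
Let $C$ be an integral curve on a smooth projective surface. Consider the stack of pure one-dimensional sheaves $\T$ with support cycle $nC$ and fixed Euler characteristic, such that $\mathcal I_C^{k-1}\T/\mathcal I_C^k\T$ has rank $n_k$ on $C$ for each $k\ge1$. Its dimension is at most $\frac12\left(n^2C^2+K\cdot C\sum n_k^2\right)$.
\end{theorem}

\begin{proposition}\label{prop:det}
Let $S$ be a model surface, and let $\Sigma'$ be an irreducible variety of $g\times g$ matrices with entries in $W$. Suppose that the determinant of a generic member has divisor $\mu E+D$, where $D$ does not contain $E$ and moves in a family of dimension at most $w_0$. Suppose also that this member has corank at least $j$ along a reduced divisor $\Delta\le D$, possibly zero. Then
\[
Mg^2-\dim\Sigma'\ \ge\ \psi(D)-w_0+\mu(g\ell+\mu)-\binom j2K\cdot\Delta .
\]
\end{proposition}
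\begin{proof}
A matrix $h'$ with non-zero determinant defines a pure sheaf $\T$ by
\[
0\to(L^{-1})^g\to\ko_S^g\to\T\to0.
\]
Since $H^0(L^{-1})=H^1(L^{-1})=0$, we have $H^0(\T)=\C^g$, and the sequence is recovered from $\T$. So the quotient stack of these matrices by $GL_g\times GL_g$ embeds in the stack of sheaves.

Fix the determinant divisor. Then $\T$ is canonically an iterated extension of pure sheaves, one on each component. For pure sheaves with support cycles $Z$ and $Z'$ having no common component, $\Hom=\Ext^2=0$ and $\dim\Ext^1=Z\cdot Z'$. Apply Theorem~\ref{th:yuan} to each component. For $C\ne E$ use $K\cdot C<0$ and $\sum n_k^2\ge n+n_1(n_1-1)$, where $n_1$ is the corank along $C$. For $E$ use $K\cdot E=e-2$ and $\sum n_k^2\le\mu^2$. Adding up, we get
\[
\dim\Sigma'\le w_0+2g^2+\frac{g^2L^2+gK\cdot L}2+\binom\mu2(e-2)+\binom j2K\cdot\Delta .
\]
To conclude, use $L^2=M-2$ and the identity
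\[
\psi(gL)-\binom\mu2(e-2)=\psi(D)+\mu(g\ell+\mu),
\]
which follows from $E\cdot D=g\ell+\mu e$.
\end{proof}

\section{Numeric conditions imposed by defectivity}
Throughout this section $S$ is a model surface, $s>b$, and $\sigma_s(X)$ is defective. Let $(h,x_1,\dots,x_s)\in I$ be generic, and let $g$ be the rank of $h$ at a generic point of $S$. Write
\[
\textstyle\bigwedge^gh=f_0\,\omega_1\otimes\omega_2 .
\]
Here $f_0$ is the greatest common divisor of the $g\times g$ minors, and $\omega_1$ and $\omega_2$ are sections of line bundles with values in $\bigwedge^gA^*$ and $\bigwedge^gB^*$ respectively.

Fix bases of $A$ and $B$, and let $h'$ be the upper left $g\times g$ block of $h$. The divisor of $\det h'$ is $C_0+C_1+C_2$, where $C_0$, $C_1$ and $C_2$ are defined by $f_0$ and by the first coordinates of $\omega_1$ and $\omega_2$. As $\Sigma$ is invariant under change of bases, no two of these divisors have a common component, and $C_1$ and $C_2$ do not contain $E$. Let $\mu$ be the multiplicity of $E$ in $C_0$. Let $\Sigma'$ be the closure of the family of the blocks $h'$, and put $c=Mg^2-\dim\Sigma'$.

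Let $\G_1\subset B^*\otimes L$ and $\G_2\subset A^*\otimes L$ be the double duals of the images of $h$ and $h^T$. They are bundles of rank $g$, generated by sections outside a finite set, with $c_1(\G_k)=C_k$. Define
\[
r_k=h^0(\G_k),\qquad\lambda=Mg-r_1-r_2,\qquad\Theta=c+(a-g)\lambda .
\]

Let $\Delta_i\subset S$ be the image of $\Gamma_i$. By Lemma~\ref{lem:contact} and Proposition~\ref{prop:vertical}, it is a curve or all of $S$, and $y_i$ is a generic point of it. Suppose that $\Delta_i$ is a curve, with local equation $f$. Near $y_i$ we can put $h$ in Smith normal form:
\begin{equation}\label{eq:smith}
h=\sum_{k\le g-j}\xi_k\zeta_k+\sum_{g-j<k\le g}f^{e_k}\xi_k\zeta_k,\qquad e_k\ge1,
\end{equation}
where $\xi_k$ and $\zeta_k$ are members of local frames of $A^*\otimes\ko_S$ and $B^*\otimes\ko_S$. We have $j\ge1$, since otherwise $\Gamma_i$ would dominate $S$. Put $\theta=1$ if all $e_k\ge2$, and $\theta=0$ otherwise. If $\Delta_i=S$, put $j=1$ and $\theta=0$.

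\begin{lemma}\label{lem:basic}
With $g'=g-j+1$, we have
\[
\rho\ge2g'-\theta,\qquad\eta\ge br_2-sg',\qquad\lambda\ge L\cdot C_0 .
\]
\end{lemma}
\begin{proof}
If $\Delta_i=S$, then $\Gamma_i$ satisfies the $2g$ independent equations $h\alpha=0$ and $h^T\beta=0$. If $\Delta_i$ is a curve, $\Gamma_i$ satisfies $f=0$ and $\xi_k=\zeta_k=0$ for $k\le g-j$. When $\theta=0$ it also satisfies
\begin{equation}\label{eq:extra}
\sum_{e_k=1}\xi_k\zeta_k=0.
\end{equation}
This proves the first inequality.

Near $(y_i,\alpha_i)$, the sections of $\G_2$, viewed as forms on $S\times\P A$, lie in an ideal generated by $g'$ functions vanishing at that point. These are the independent entries of $h\alpha$ in the first case, and $f,\xi_1,\dots,\xi_{g-j}$ in the second. So being singular at $x_i$ imposes at most $g'$ conditions on $H^0(\G_2)\otimes B^*$. This proves the second inequality.

A section of $\G_2\otimes L^{-1}$ is a constant element of $A^*$ killing all the $\alpha_i$, hence is zero. Similarly $H^0(\G_1\otimes L^{-1})=0$. Restricting to a generic rational curve in $|L|$, on which $\G_k$ is globally generated, we get $r_k\le g+L\cdot C_k$. Thus $r_1+r_2\le2g+gL^2-L\cdot C_0=Mg-L\cdot C_0$.
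\end{proof}

\begin{theorem}\label{th:ineq}
The following inequality holds:
\begin{equation}\label{eq:master}
b\,\Theta+(a-g)\eta+g\kappa\le s\left[g+(j-1)(a+b)+\theta b\right].
\end{equation}
\end{theorem}
\begin{proof}
We bound the generic fiber of $\Sigma\to\Sigma'$. Given $h'$, there are finitely many possibilities for $C_0,C_1,C_2$. Projection to the first $g$ coordinates identifies $\G_1$ with a reflexive subsheaf of $L^{\oplus g}$. This subsheaf equals $h'(\ko_S^g)$ away from $C_1$ and equals $L^{\oplus g}$ at the generic points of $C_1$. So it is determined by $h'$ and $C_1$.

The $a-g$ columns of the upper right block of $h$ are sections of this subsheaf, and so vary in a space of dimension $r_1$. In the same way, the $b-g$ rows of the lower left block vary in a space of dimension $r_2$. The remaining block is determined because $h$ has rank $g$. Hence
\[
\dim\Sigma\le Mg^2-c+(a-g)r_1+(b-g)r_2=Mag-\Theta+(b-a)r_2 .
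\]
By Lemmas~\ref{lem:contact} and~\ref{lem:basic},
\[
s(2g'-\theta)+\eta\le Mag-\Theta+\frac{b-a}b(\eta+sg').
\]
Multiply by $b$ and substitute $Mab=\chi+s(a+b)$ to obtain
\begin{equation}\label{eq:master2}
b\,\Theta+a\eta\le g\chi+s(j-1)(a+b)+\theta sb .
\end{equation}
By~(\ref{eq:euler}), this is equivalent to~(\ref{eq:master}).
\end{proof}

We first dispose of the cases in which $C_0$ is non-reduced along the $\Delta_i$.

\begin{proposition}\label{prop:nonreduced}
If $(j,\theta)\ne(1,0)$, then $\kappa=1$ and we are in case {\rm(c)} with $a=2$ or in case {\rm(f)}.
\end{proposition}
\begin{proof}
Let $\Delta$ be the reduced union of the curves $\Delta_i$, and put $w=\psi(\Delta)$. As $\Delta$ passes through $s$ generic points, $w\ge s\ge3$. The divisor of $\det h'$ is $\mu E+j(1+\theta)\Delta+D'$, with $D'$ effective and not containing $E$. We apply Proposition~\ref{prop:det} with $w_0=w+\psi(D')$ and compare the result with
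\[
\Theta<(2j-1+\theta)s,
\]
which follows from~(\ref{eq:master}).

If $\theta=0$, then $j\ge2$ and
\[
\Theta\ge c\ge(j-1)w+\binom j2(\Delta^2-K\cdot\Delta)=(j^2-1)w\ge(2j-1)s,
\]
a contradiction. So $\theta=1$, and $\Theta\ge(2j-1)w+\Omega$, where
\[
\Omega=\binom{2j}2\Delta^2+2j\,\Delta\cdot D'+\mu(g\ell+\mu)+(a-g)\lambda .
\]
All four terms are non-negative, and we must have $\Omega<w$.

Suppose $\Delta^2=0$. Then $\Delta$ consists of $w$ fibers of a ruling. Both $\Delta\cdot D'$ and $L\cdot\Delta$ are multiples of $w$, and $\lambda\ge L\cdot\Delta>0$. Hence $\Delta\cdot D'=0$ and $g=a\ge2$. Intersecting the divisor of $\det h'$ with $\Delta$ shows that $S$ is of type (II) and $\mu=g$. So $2w\le g(e+\ell)<4g(\ell+1)$, and $\Omega\ge g^2(\ell+1)>w$, a contradiction.

Thus $\Delta^2>0$. A generic member of $|\Delta|$ is then smooth and connected, so $\Delta^2=w+p_a(\Delta)-1\ge w-1$. As $\lambda>0$, the inequality $\Omega<w$ forces $j=1$, $\Delta^2=w-1$, $\mu=0$, $g=a$ and $\Delta\cdot D'=0$. By the Hodge index theorem $D'=0$, so $aL\sim2\Delta$. Now~(\ref{eq:master}) gives $b(2w-1)+a\kappa\le s(a+b)$. Since $w\ge s>b$, this implies $a=b$, $\kappa=1$ and $w=s$.

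Finally, $Ma/2=-K\cdot\Delta=s+1$ and $a^2(M-2)/4=\Delta^2=s-1$. Therefore
\[
(a-2)\bigl((M-2)a-4\bigr)=0.
\]
Either $(M,a,s)=(3,4,5)$, or $a=2$ and $s=M-1$. In the latter case $s>2$, and $\eta=6-M>0$ by~(\ref{eq:euler}). No model surface has $M=5$, so $M=4$.
\end{proof}

\begin{corollary*}\end{corollary*}
\begin{proposition}\label{prop:reducible}
Suppose $(j,\theta)=(1,0)$. Then $gL\sim\mu E+D_1+D_2$, where $D_1$ and $D_2$ are nef and satisfy the hypothesis of Lemma~\ref{lem:plucker} for $A$ and $B$ respectively. Moreover,
\begin{gather}
b\,\Theta+(a-g)\eta+g\kappa\le gs,\qquad b\,\Theta+a\eta\le g\chi,\label{eq:A1}\\
D_1\cdot D_2+\mu(a\ell+\mu)\le\Theta<gs/b<Mg/2.\label{eq:A2}
\end{gather}
\end{proposition}
\begin{proof}
If $\Delta_i=S$, the contractions of $\omega_1(y_i)$ with $\alpha_i$ and of $\omega_2(y_i)$ with $\beta_i$ both vanish. If $\Delta_i$ is a curve, then~(\ref{eq:extra}) reads $\xi_g\zeta_g=0$. So one of the two contractions vanishes, the same one for all $i$, and $y_i\in C_0-\mu E$. In either case we obtain $D_1$ and $D_2$ by adding $C_0-\mu E$ to a suitable one of $C_1$ and $C_2$.

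The inequalities~(\ref{eq:A1}) are~(\ref{eq:master}) and~(\ref{eq:master2}). Proposition~\ref{prop:det} with $w_0=\psi(D_1)+\psi(D_2)$ gives
\begin{equation}\label{eq:c}
c\ge D_1\cdot D_2+\mu(g\ell+\mu),
\end{equation}
and $\lambda\ge\mu L\cdot E=\mu\ell$. The last inequality in~(\ref{eq:A2}) follows from $\chi>0$ and $a\le b$.
\end{proof}

\section{The classification}\label{sec:class}
In the next three propositions we keep the hypotheses and notation of Proposition~\ref{prop:reducible}. We say that $h$ is of {\it product type} if $S\ne\P^2$, $g=1$, $\mu=0$, and $D_1,D_2$ have classes $qF$ and $L-qF$, in some order, with $q\ge1$.

\begin{proposition}\label{prop:product}
If $h$ is of product type, then
\begin{equation}\label{eq:P}
s=(M-2)a-1,\qquad\eta\le2b-s,\qquad0<a(2b-s)<b.
\end{equation}
\end{proposition}
\begin{proof}
A generic element of $H$ is the product of an element of $H^0(D_1)\otimes A^*$ and an element of $H^0(D_2)\otimes B^*$, both vanishing at all $s$ points. Write $\{a',b'\}=\{a,b\}$, with $b'$ attached to $qF$. As $L-qF$ is nef, it has $M-2q$ sections. So the two factors vary in spaces of dimensions
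\[
u=a'(M-2q)-s\ge1,\qquad u'=b'(q+1)-s\ge1,
\]
and $\eta\le u+u'-1$. Since $N=b'(s+u)+a'(s+u')+(q-1)a'b'$, equation~(\ref{eq:euler}) gives
\[
1\le\kappa\le b'-a'u'-(b'-1)(u-1)-(q-1)(a'-1)b'.
\]
Hence $u=q=1$ and $b'>a'u'$. In particular $(a',b')=(a,b)$, and~(\ref{eq:P}) follows.
\end{proof}

\begin{proposition}\label{prop:I}
If $S$ is of type {\rm(I)} and $h$ is not of product type, then one of {\rm(c)--(f)} holds, with the stated codimension.
\end{proposition}
\begin{proof}
{\sc Step 1.} Put $\delta_k=-K\cdot D_k$, so that $\delta_1+\delta_2=Mg$. Call $D_k$ {\it small} if $D_k+K$ is not effective. In that case $\delta_k>gs/b$ by Lemma~\ref{lem:plucker}(ii). If one divisor is not small and $D_k$ is the other, then $D_1\cdot D_2\ge\delta_k$, because effective divisors on $S$ are nef.

If exactly one is small, we get $D_1\cdot D_2>gs/b$. If neither is, we get $D_1\cdot D_2\ge Mg/2$. Both contradict~(\ref{eq:A2}). So both divisors are small, and
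\[
\max\{g,\ D_1\cdot D_2\}<\min\{\delta_1,\delta_2\}.
\]

On $\P^2$, each $D_k$ is a line or a conic. A line and a conic would give $g=3=\min\delta_k$, so the two degrees are equal.

On $\P^1\times\P^1$, write $D_k=(p_k,q_k)$, with $p_1+p_2=g$ and $q_1+q_2=gd$. If some $p_k=0$, then $gq_k<2q_k$ and $h$ is of product type. So $p_1,p_2\ge1$ and $g\ge2$. If some $q_k=0$, then $gd\,p_k<2p_k$, which is impossible. Hence each $D_k$ has the form $(1,q)$ or $(p,1)$ with positive entries. The inequality $D_1\cdot D_2<\min\delta_k$ then leaves only the pairs $(1,d),(1,d)$ and, for $d=1$, $(1,2),(2,1)$.

In every remaining case $\delta_1=\delta_2=Mg/2$ and $\Theta\ge D_1\cdot D_2\ge Mg/2-2>0$. By Lemma~\ref{lem:plucker}(ii), applied to $D_1$, the integer $u=Ma-2s$ is positive. Note that $\chi=s(b-a)+ub$.

\smallskip\noindent
{\sc Step 2.} Suppose $b>a$. Then $\eta\ge ub+1$ by~(\ref{eq:euler}), and~(\ref{eq:A1}) gives
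\[
(a+1)\left(\frac{Mg}2-2\right)+(a-g)ub+a\le\frac{g(Ma-u)}2,
\]
that is, $(M+u)g/2-2+(a-g)ub\le a$. This forces $g=a$, and then $a=2$, $M=3$ and $u=1$. But $u=6-2s$ is even, a contradiction.

\smallskip\noindent
{\sc Step 3.} Thus $b=a$ and $\chi=ua$. With $t=u-M/2$, (\ref{eq:A1}) and~(\ref{eq:euler}) give
\[
1\le\eta\le gt+2,\qquad1\le\kappa=\eta-at-u/2 .
\]
If $t<0$, then $\eta=1$ and there are two possibilities. Either $t=-1$ and $g=1$, so that $L=\ko(2)$ and $u=2$, which is (d). Or $t=-1/2$, so that $M=3$ and $u=1$, which is (e).

If $t\ge0$, then $u\ge2$ and $\kappa\le2-u/2-(a-g)t$. So $u=2$, $\kappa=1$ and $M\le4$. For $M=4$ this is (c). For $M=3$ we have $t=1/2$, so $a=g\in\{2,4\}$, and $s=(3a-2)/2>a$ gives (f). In these two cases $\eta$ is determined by $\kappa=1$ and~(\ref{eq:euler}).
\end{proof}

\begin{proposition}\label{prop:II}
If $S$ is of type {\rm(II)}, then $h$ is of product type.
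\end{proposition}
\begin{proof}
Write $D_k\sim p_k(E+eF)+q_kF$ with $p_k,q_k\ge0$. Then
\[
p_1+p_2=g-\mu,\qquad q_1+q_2=g\ell+\mu e,\qquad D_1\cdot D_2=ep_1p_2+p_1q_2+p_2q_1 .
\]
Put $\tau=\lfloor s/b\rfloor\ge1$. We have $\dim|D_k|\ge g\tau$ by Lemma~\ref{lem:plucker}(i), and $\Theta<g(\tau+1)$ by~(\ref{eq:A2}).

\smallskip\noindent
{\sc Case 1: some $p_k=0$.} Then $q_k\ge g\tau$, so $(g-\mu)g\tau+\mu(a\ell+\mu)<g(\tau+1)$. If $\mu<g$, this forces $g-\mu=1$ and $\mu=0$, and $h$ is of product type.

Suppose $\mu=g$. Then $p_1=p_2=0$, and Lemma~\ref{lem:plucker}(i) gives
\[
\lfloor s/a\rfloor+\lfloor s/b\rfloor\le e+\ell\le4\ell+3.
\]
On the other hand, (\ref{eq:A1}) gives $s\ge b(a\ell+g)+a/g\ge ab\ell+a+b$. So the left side is at least $(a+b)\ell+3+\lfloor a/b\rfloor\ge4\ell+4$, a contradiction.

\smallskip\noindent
{\sc Case 2: $p_1,p_2\ge1$.} Using $p_1p_2\ge g-\mu-1$, we deduce from~(\ref{eq:A2}) that
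\[
e(g/2-1)+\mu(a\ell+\mu)+(p_1-1)q_2+(p_2-1)q_1<g .
\]
Hence $\mu=0$ and, as $e\ge4$, $g\in\{2,3\}$. If $g=3$, the divisor with $p_k=1$ has $q_k=0$. Then
\[
e+1=\dim|D_k|\ge3\tau>\Theta-3\ge2e+3\ell-3,
\]
which is false. So $g=2$, $p_1=p_2=1$ and $D_1\cdot D_2=M-2$.

We claim that $\lambda\ge1$. By Lemma~\ref{lem:basic} we may assume $C_0=0$, so that $\G_2\cong\G_1^*\otimes L$ and $c_1(\G_k)=D_k$. On a generic fiber $\G_1$ is $\ko(1)\oplus\ko$. So there are integers $t_1,t_2$ and mutually dual sequences
\[
0\to L(-t_2F)\to\G_1\to\ko(t_1F),\qquad0\to L(-t_1F)\to\G_2\to\ko(t_2F),
\]
whose last maps are onto outside a finite set.

The first map gives a non-zero element of $H^0(t_2F)\otimes B^*$ vanishing at all $(y_i,\beta_i)$. Thus $t_2+1>s/b>(M-2)/2$, so $t_2\ge2$. Likewise $t_1\ge2$. Being generated outside a finite set, $\G_k$ is nef, so
\[
t_k\le c_2(\G_k)\le D_k^2=e+2q_k.
\]
Also $t_1-t_2=q_1-\ell=\ell-q_2$. Starting from the index with $q_k\le\ell$, we find $t_1,t_2\le e+2\ell=M-2$.

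Now $r_1+r_2\le\phi(t_1)+\phi(t_2)$, where $\phi(t)=h^0(L(-tF))+t+1$. This function is convex and equals $M-1$ at both $t=2$ and $t=M-2$. So $r_1+r_2\le2M-2$, which proves the claim.

By~(\ref{eq:c}) and~(\ref{eq:A2}), $M-2+(a-2)\lambda<M$, so $a\le3$. By~(\ref{eq:A1}), both $2s$ and $2\chi$ are at least $b(M-2)+a$. Substituting in $Mab=s(a+b)+\chi$ yields
\[
4ab\ge(b-a+1)\,b\,(M-2)+a(a+b+1).
\]
For $b=a$ this gives $M\le2a+1\le7$. For $b>a$ it gives $2(M-2)<3a\le9$. Both contradict $M\ge9$.
\end{proof}

It remains to pass from scrolls to the other Segre-Veronese surfaces. The next proposition removes the defect~(\ref{eq:P}). Its proof refines the splitting technique of~\cite{AOP}.

\begin{proposition}\label{prop:jets}
Let $(S,L)$ be a smooth surface such that $H^0(L)$ generates the $2$-jets at some point $o$. If $s=(M-2)a-1$ and $b<s<2b$, then $\sigma_s(X)$ is not defective.
\end{proposition}
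\begin{proof}
We use Remark~\ref{rem:P}. Here $\dim P=2a+1$ and $\dim N_i=a+1$. Choose $a$ disjoint pairs of indices $(i,i')$ and one further index $l$. We claim that
\begin{itemize}
\item[($*$)] $N_i+N_{i'}=P$ for each pair, and the $a$ lines $N_i\cap N_{i'}$ together with $N_l$ span $P$.
\end{itemize}
This is an open condition on configurations with $\dim P=2a+1$, so we may specialize.

Let $\mathbf e_1,\dots,\mathbf e_a$ be a basis of $A$. Place $(M-6)a$ of the unchosen points at $(p,\mathbf e_k)$, where $p$ runs through $M-6$ generic points of $S$ and $1\le k\le a$. The sections of $L$ vanishing at the points $p$ map isomorphically onto the $2$-jets at $o$. Let the other $4a-1$ points approach $o$, and rescale the coordinates. This reduces ($*$) to the case $(S,L)=(\P^2,\ko(2))$, where forms on $Y$ are $a$-tuples of conics $(f_1,\dots,f_a)$.

Take the $k^{\mathrm{th}}$ pair to be $(p_k,\mathbf e_k),(p_k',\mathbf e_k)$, with $p_k,p_k'\in\P^2$ generic, and leave the other $2a-1$ points generic. Then $\dim P=2a+1$. Consider the forms which vanish at all pairs and are singular at both points of the $k^{\mathrm{th}}$ pair. For these, $f_k$ is a multiple of the double line through $p_k$ and $p_k'$, and each other conic passes through four generic points. They form a space of dimension $2a-1$, which the generic points kill. So $N_i+N_{i'}=P$.

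The tangent spaces at the $k^{\mathrm{th}}$ pair both contain $v_k=p_kp_k'\otimes\mathbf e_k$. A form vanishes at all pairs and at all $v_k$ if and only if each $f_k$ contains the line through $p_k$ and $p_k'$. These forms make up a space of dimension $3a$ and define a map birational onto the Segre variety $\P^2\times\P^{a-1}$. Being singular at $z_l$ imposes $a+2$ conditions on them, and the other $2a-2$ points kill the rest. So $N_l$ and the $v_k$ span $P$. This proves ($*$), which then holds for generic points and every choice of indices.

Put $u=2b-s\ge1$. Divide the indices into $s-b$ pairs and $u$ single indices, and assign the $b$ vectors of a basis of $B$ to these $b$ groups. Attach $\min\{s-b,au\}$ of the pairs to single indices, with at most $a$ pairs attached to each. Set every $\beta_i$ equal to the vector of its group, with one exception. If a pair $(i,i')$ with vector $\mathbf b$ is attached to an index with vector $\mathbf b'$, set $\beta_{i'}=\mathbf b+\varepsilon\mathbf b'$.

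As $\varepsilon\to0$, the limit of $\sum N_i\otimes\beta_i$ contains $P\otimes\mathbf b$ for each pair, $N_l\otimes\mathbf b'$ for each single index $l$, and $(N_i\cap N_{i'})\otimes\mathbf b'$ for each attachment. By ($*$), its dimension is at least
\[
(2a+1)(s-b)+(a+1)u+\min\{s-b,au\}=\min\{(a+1)s,\ (2a+1)b\}.
\]
This is the largest possible value, so $\sigma_s(X)$ is not defective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Remark~\ref{rem:P} we may assume $s>b$.

Suppose first that $S$ is of type (I). Propositions~\ref{prop:nonreduced}, \ref{prop:product} and~\ref{prop:I} show that a defect can occur only in cases (b)--(f). They give $\eta\le2b-s$ in (b) and the stated value of $\eta$ in the other cases.

Conversely, the product of two forms vanishing at $x_i$ is singular there. In (b), use one form from $H^0(\ko(1,d-1))\otimes A^*$ and one from $H^0(\ko(0,1))\otimes B^*$. This gives $\eta\ge2b-s$, and hence $\kappa\ge b-a(2b-s)>0$. In (c), the two orderings of $\ko(1,0)$ and $\ko(0,1)$ give $\eta\ge2$. In (d), taking $\ko(1)$ twice gives $\eta\ge1$. In both cases $\kappa\ge1$ by~(\ref{eq:euler}). The defectivity of (e) and (f) is proved in~\cite{St} and~\cite{AOP}.

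Now let $L=\ko(d)$ with $d\ge3$, or $L=\ko(d',d)$ with $d'\ge2$, so that $M\ge9$. Take a smooth irreducible curve $C$ of degree $\lfloor d/2\rfloor+1$, respectively of bidegree $(\lfloor d'/2\rfloor+1,1)$. Then $H^0(L(-2C))=0$. Define $\ell$ and $e$ by $\ell+1=h^0(L(-C))$ and $M=e+2\ell+2$. Explicitly:
\[
\begin{array}{lcc}
L&\ell+1&e\\ \hline
\ko(2k-1)&k(k+1)/2&k^2\\
\ko(2k)&k(k+1)/2&(k+1)^2\\
\ko(2k-1,d)&kd&2k\\
\ko(2k,d)&kd&2k+d+1
\end{array}
\]
Here $k\ge2$ in the first three rows, $k\ge1$ in the last, and $d\ge2$. In each row $\ell\ge1$ and $4\le e\le3\ell+3$.

Choose local coordinates $(x,z)$ at a generic point of $C$, with $C=\{z=0\}$. At such a point, a linear system on $C$ has consecutive vanishing orders starting from $0$. So, under the substitution $(x,z)\mapsto(\varepsilon x,\varepsilon^Mz)$ with $\varepsilon\to0$, the space $W$ tends to
\[
\langle x^i,\ zx^k\ |\ 0\le i\le e+\ell,\ 0\le k\le\ell\rangle .
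\]
This is the linear system of a model surface of type (II). By semicontinuity, if $\sigma_s(X)$ is defective, so is the corresponding secant variety for that surface. Propositions~\ref{prop:nonreduced}, \ref{prop:II} and~\ref{prop:product} then give $s=(M-2)a-1<2b$. But $L$ generates $2$-jets, so this contradicts Proposition~\ref{prop:jets}.
\end{proof}

\begin{remark}
The proof uses that the third factor is a surface. In higher dimension the image of $\Gamma_i$ can be a positive-dimensional subvariety of codimension at least two, which the factorization of the minors does not detect. Theorem~\ref{th:main} therefore does not settle $\P^l\times\P^m\times\P^n\times\P^1$ in multi-degree $(1,1,1,d)$ when $l,m,n\ge2$. Nor does it answer the question in~\cite{ABGO} on five or more factors.
\end{remark}

\end{document}
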